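\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Flat and Weyl-flat connections with twistor-free torsion]{Flat and Weyl-flat metric connections\\ with twistor-free torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C05, 53C25; Secondary 53C18}
\keywords{flat connections, skew-symmetric torsion, vectorial torsion, Weyl tensor}

\begin{abstract}
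We weaken both hypotheses of the Cartan-Schouten theorem on flat metric connections with antisymmetric torsion. The torsion may have a vectorial part in addition to a $3$-form $T\not\equiv0$, and only the trace-free part of the curvature has to vanish. In dimension $n\geq5$, a Riemannian geometry of this kind is locally conformal to a Cartan-Schouten space, to a product of two space forms, or to one particular Berger sphere. For flat connections we show, in every signature and every dimension $n\geq4$, that the vectorial part is closed and can therefore be removed locally by a conformal change. Neither dimension bound can be lowered, and the third of Cartan's torsion types cannot be admitted.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $(M^n,g)$, $n\geq3$, be a connected Riemannian or pseudo-Riemannian manifold with a metric connection $\nabla$. The torsion of $\nabla$ has three irreducible components: a $3$-form $T$, a $1$-form $\theta$, and a so-called twistorial part. Following \cite{MP}, we call the torsion \emph{twistor-free} if the last one is zero, that is, if
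\begin{equation}\label{conn}
\nabla_XY\ =\ \nabla^g_XY+\tfrac12\,T(X,Y)+\theta(Y)X-\la X,Y\ra\,\theta .
\end{equation}
We call $\nabla$ \emph{Weyl-flat} if the trace-free part of its curvature $\kr\in\Lambda^2\otimes\Lambda^2$ vanishes. This means that
\begin{equation}\label{wf}
\kr(X,Y)\ =\ X\wedge PY+PX\wedge Y
\end{equation}
for a field of endomorphisms $P$, which is then unique and is not assumed to be symmetric. Both conditions are conformally invariant.

The classical case is $\theta=0$, $\kr=0$. A complete, simply connected Riemannian manifold with such a connection will be called a \emph{Cartan-Schouten space}. By \cite{CS}, it is a product of a Euclidean space, compact simple Lie groups and round $7$-spheres. Later treatments are due to D'Atri and Nickerson \cite{DN} and to Wolf \cite{W}, who included indefinite metrics of reductive type; the Lorentzian case is settled in \cite{CP}. Agricola and Friedrich \cite[Theorem 2.2]{AF} found a proof that avoids the list of symmetric spaces, and Reggiani \cite{Re} refined the statement for the group factors. The proof in \cite{AF} rests on the fact that $T$ is parallel for the connection with torsion $T/3$. For $\theta=0$, this property is equivalent to the Riemannian first Bianchi identity for $\kr$, see \cite{AFe}, \cite{IS}.

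The opposite case $T=0$, $\kr=0$ is also treated in \cite[Section 3]{AF}, see further \cite{AK}. There the first Bianchi identity gives $d\theta=0$ at once. If $T$ and $\theta$ are both present, this identity only expresses $d\theta$ by derivatives of $T$, and $d\theta$ can indeed be non-zero: this happens on the three-dimensional Einstein-Weyl spaces of Gauduchon and Tod \cite{GT}. In higher dimensions, twistor-free torsion has been studied under the assumption that it is $\nabla$-parallel, by Moroianu and Pilca \cite{MP} and by Ernst and Galaev \cite{EG}. That assumption already fails for the flat connections on $S^7$.

The purpose of this paper is to treat the mixed case with no assumption on the derivatives of the torsion, on completeness or on irreducibility. We prove that a flat connection \eqref{conn} satisfies $d\theta=0$ for all $n\geq4$ and in every signature (Theorem \ref{closed}). For $n\geq5$ and $T\not\equiv0$, the same is true if $\nabla$ is merely Weyl-flat. In the Riemannian case we obtain a full classification (Theorem \ref{main}). Besides the Cartan-Schouten spaces there appear certain products of two space forms and, in each odd dimension, the sphere whose Hopf fibres have been shrunk to half their length. We construct the connection on this sphere in Section \ref{berger}, and we show in Section \ref{sharp} that the restrictions on the dimension and on the torsion type are necessary.

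\section{The case of arbitrary signature}\noindent
We identify vectors with $1$-forms, and a $2$-form $\alpha$ with the endomorphism $x\mapsto x\hk\alpha$. Thus $(u\wedge v)z=\la u,z\ra v-\la v,z\ra u$. We write $T_x=x\hk T$, so that $T_xy=T(x,y)$. A dot denotes the action of an endomorphism on tensors as a derivation, and $\cyc$ is the cyclic sum over $x,y,z$. Put
\[
J(x,y,z):=\cyc T(T(x,y),z),\qquad \sigma(x,y,z,u):=\la J(x,y,z),u\ra .
\]
Then $\sigma$ is the $4$-form $\sigma_T$ of \cite{AF}, and $T_x\cdot T=-J(x,-,-)$.

It is convenient to replace the connection \eqref{conn} by
\[
D_XY\ :=\ \nabla_XY+\theta(X)Y .
\]
With $F:=d\theta$, its torsion is $T$, its curvature is $\kr^D=\kr+F\otimes\Id$, and $Dg=-2\theta\otimes g$. Whenever $T$ is differentiated by $D$, it is regarded as a vector-valued $2$-form. A \emph{conformal change} replaces $(g,\nabla)$ by
\[
\hat g=e^{2h}g,\qquad \hat\nabla=\nabla+dh\otimes\Id .
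\]
The new connection is again of the form \eqref{conn}, with $\hat\theta=\theta-dh$. The connection $D$, the vector-valued form $T$ and the endomorphisms $\kr(x,y)$ remain the same. We also use the connections $D_x-tT_x$, whose curvature is
\begin{equation}\label{Rt}
\kr^D(x,y)-t\big((D_xT)_y-(D_yT)_x\big)+t^2[T_x,T_y]-t\,T_{T(x,y)} .
\end{equation}
For $t=1/3$ the torsion is $T/3$, and we denote this connection by $D^{1/3}$.

For the rest of this section $\nabla$ is Weyl-flat. Define two $2$-forms by
\[
A(x,y):=\la Px,y\ra-\la Py,x\ra,\qquad \Phi:=F-A .
\]

\begin{prop}\label{derT}
The derivative of $T$ is given by
\begin{equation}\label{DT}
(D_xT)(y,z)\ =\ -\tfrac13J(x,y,z)+\Phi(y,z)\,x+\la x,y\ra\,\Phi z-\la x,z\ra\,\Phi y .
\end{equation}
In terms of $3$-forms, $D_xT=-\frac13\,x\hk\sigma+x\wedge\Phi$.
\end{prop}
\begin{proof}
Formula \eqref{wf} gives $\cyc\kr(x,y)z=-\cyc A(y,z)x$. The first Bianchi identity for $D$ \cite[Theorem III.5.3]{KN} therefore reads
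\[
\cyc(D_xT)(y,z)\ =\ -J(x,y,z)+\cyc\Phi(y,z)x .
\]
The right side of \eqref{DT} satisfies the same equation. Since $D$ preserves the conformal class, the difference of the two sides of \eqref{DT} is a $3$-form $B_x$, linear in $x$, with $\cyc B_x(y,z,u)=0$. The expression $\cyc B_x(y,z,u)-B_u(x,y,z)$ is always a $4$-form. Hence $B$ is totally skew-symmetric, and $0=\cyc B_x(y,z,u)=3B_x(y,z,u)$.
\end{proof}

\noindent
We evaluate the integrability conditions of \eqref{DT} on totally null planes, as is customary in twistor theory. All tensors are extended complex-linearly to $V=T_pM\otimes\mathbb{C}$. A \emph{null pair} consists of independent vectors $x,y\in V$ with $\la x,x\ra=\la x,y\ra=\la y,y\ra=0$. Given a null pair, we always write
\[
\Pi:=\mathrm{span}(x,y)\subset\Pi^\perp,\qquad w:=T(x,y)\in\Pi^\perp .
\]
Parallel transport by $D$ takes null pairs to null pairs.

\begin{lem}\label{null}
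Let $\alpha\neq0$ be a $2$-form on $V$.
\begin{enumerate}
\item If $n\geq4$, then $\alpha(x,y)\neq0$ for some null pair.
\item If $n\geq5$ and $q$ is a polynomial map on $V\times V$ such that $\alpha(x,y)q(x,y)=0$ for all null pairs, then $q$ vanishes on all null pairs.
\item If $n\geq5$ and $\alpha(x,y)T(x,y,z)=0$ for all null pairs and all $z\in\Pi^\perp$, then $T=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e_1,\ldots,e_n$ be any orthonormal basis of $V$. The sum of the values of $\alpha$ on the four null pairs $(e_1\pm ie_2,\,e_3\pm ie_4)$ is $4\alpha(e_1,e_3)$. This proves (1).

By Witt's theorem, $\mathrm{O}(V)$ is transitive on null pairs. For $n\geq5$ the space $\Pi^\perp$ contains a non-null vector, and the corresponding reflection fixes the pair. Thus the connected group $\mathrm{SO}(V)$ is transitive as well. The null pairs form an irreducible variety, and (2) follows from (1).

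The hypothesis of (3) says that $\alpha(x,y)\,x\wedge y\wedge w=0$, because $(\Pi^\perp)^\perp=\Pi$. By (2), $w\in\Pi$ for all null pairs. In particular $T(e_1\pm ie_2,e_3\pm ie_4,e_5)=0$. Summation gives $T(e_1,e_3,e_5)=0$ for every orthonormal basis.
\end{proof}

\begin{prop}\label{sym}
If $n\geq5$, then $A=0$ at every point where $T\neq0$.
\end{prop}
\begin{proof}
Let $x,y$ be a null pair and $z\in\Pi^\perp$. A tensor of the form \eqref{wf} satisfies
\begin{equation}\label{uv}
\la\kr(u,v)x,y\ra=\la u,x\ra\la Pv,y\ra-\la Pv,x\ra\la u,y\ra+\la Pu,x\ra\la v,y\ra-\la v,x\ra\la Pu,y\ra ,
\end{equation}
and this vanishes for $u,v\in\Pi^\perp$. These tensors form a subbundle that depends only on the conformal class. Hence the $D$-derivatives of $\kr$ are again of the form \eqref{wf}. Now apply the second Bianchi identity
\[
\cyc\big[(D_z\kr^D)(x,y)+\kr^D(T(x,y),z)\big]=0
\]
to $x$ and take the scalar product with $y$. The multiples of $\Id$, the derivative terms and $\kr(w,z)$ do not contribute. By \eqref{uv}, the terms $\kr(T(y,z),x)$ and $\kr(T(z,x),y)$ contribute $T(x,y,z)\la Px,y\ra$ and $-T(x,y,z)\la Py,x\ra$. So $A(x,y)T(x,y,z)=0$, and Lemma \ref{null}\,(3) applies.
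\end{proof}

\noindent
The next identity is the key step.

\begin{prop}
For every null pair,
\begin{equation}\label{key}
(D_x\Phi)(x,y)\,y-(D_y\Phi)(x,y)\,x\ =\ \kr(x,y)w-2F(x,y)\,w+\tfrac13J(x,y,w).
\end{equation}
In particular,
\begin{equation}\label{key2}
\sigma(x,y,w,z)\ =\ 6\,F(x,y)\,\la w,z\ra\qquad\text{for all } z\in\Pi^\perp .
\end{equation}
\end{prop}
\begin{proof}
For any tensor field $S$ we have the Ricci identity
\begin{equation}\label{ricci}
D^2_{x,y}S-D^2_{y,x}S\ =\ \kr^D(x,y)\cdot S-D_wS .
\end{equation}
Take $S=T$ and evaluate on $(x,y)$. The metric enters \eqref{DT} only through the $D$-parallel tensor $g\otimes g^{-1}$, and $D_uJ$ is skew-symmetric in its three arguments. Therefore $(D^2_{u,v}T)(x,y)=(D_u\Phi)(x,y)\,v$ for $v\in\Pi$. This gives the left side of \eqref{key}.

For $z\in\Pi^\perp$ we have $\kr(x,y)z=\la Px,z\ra y-\la Py,z\ra x$. Thus $\kr(x,y)$ maps $\Pi^\perp$ into $\Pi$, and its trace on $\Pi$ is $A(x,y)$. Consequently
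\begin{align*}
(\kr^D(x,y)\cdot T)(x,y)&=\kr(x,y)w-A(x,y)w-F(x,y)w,\\
(D_wT)(x,y)&=-\tfrac13J(x,y,w)+\Phi(x,y)w .
\end{align*}
Since $A+F+\Phi=2F$, we obtain \eqref{key}. The scalar product with $z\in\Pi^\perp$ yields \eqref{key2}.
\end{proof}

\begin{prop}\label{five}
If $n\geq5$, then $F=0$ at every point where $T\neq0$.
\end{prop}
\begin{proof}
Suppose that the open set $U$ on which both $F$ and $T$ are non-zero is not empty. Setting $z=w$ in \eqref{key2} gives $F(x,y)\la w,w\ra=0$. By Lemma \ref{null}\,(2), $\la w,w\ra=0$ for all null pairs at all points of $U$. Differentiate this equation along a curve, with $x$ and $y$ parallel for $D$. As $Dg=-2\theta\otimes g$, we get $\la(D_zT)(x,y),w\ra=0$ for all real $z$, hence for all $z\in V$. On $U$ we have $\Phi=F$ by Proposition \ref{sym}. For $z\in\Pi^\perp$, formulas \eqref{DT} and \eqref{key2} now give
\[
0\ =\ \tfrac13\,\sigma(x,y,w,z)+F(x,y)\la z,w\ra\ =\ 3\,F(x,y)\,T(x,y,z).
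\]
This contradicts Lemma \ref{null}\,(3).
\end{proof}

\noindent
In dimension four $\Pi^\perp=\Pi$, so that \eqref{key2} carries no information. For flat connections one more differentiation helps. The outcome should be compared with the closedness of conformally flat Einstein-Weyl structures in \cite{ET}.

\begin{prop}\label{four}
If $n=4$ and $\nabla$ is flat, then $F=0$.
\end{prop}
\begin{proof}
Here $\Phi=F$, and $w=\alpha x+\beta y$ for some numbers $\alpha,\beta$. Put $f=F(x,y)$. Equation \eqref{key} says that $(D_xF)(x,y)=-2\beta f$ and $(D_yF)(x,y)=2\alpha f$. Equivalently,
\begin{equation}\label{DF}
(D_vF)(x,y)\ =\ -2F(v,T(x,y))\qquad\text{for all } v\in\Pi .
\end{equation}
This holds for all null pairs at all points, so it may be differentiated as in the preceding proof. For $u\in\Pi$ we have $(D_uT)(x,y)=fu$, and hence
\[
(D^2_{u,v}F)(x,y)\ =\ -2(D_uF)(v,w)-2fF(v,u).
\]
It follows that
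\[
(D^2_{x,y}F)(x,y)=-4\alpha\beta f+2f^2,\qquad (D^2_{y,x}F)(x,y)=-4\alpha\beta f-2f^2 .
\]
On the other hand, $\kr^D(x,y)=f\,\Id$ acts on $F$ as multiplication by $-2f$, and $(D_wF)(x,y)=0$ by \eqref{DF}. Thus \eqref{ricci} for $S=F$ becomes $4f^2=-2f^2$. So $F$ vanishes on all null pairs, and $F=0$ by Lemma \ref{null}\,(1).
\end{proof}

\begin{thm}\label{closed}
Let $(M^n,g)$ be connected and of any signature, and let $\nabla$ be a metric connection with twistor-free torsion $(T,\theta)$. Assume that either
\begin{enumerate}
\item[(a)] $n\geq4$ and $\nabla$ is flat, or
\item[(b)] $n\geq5$, $\nabla$ is Weyl-flat, and $T\not\equiv0$.
\end{enumerate}
Then $d\theta=0$, the tensor $P$ is symmetric, and $D^{1/3}T=0$. In particular, on the universal covering a conformal change turns $\nabla$ into a metric connection with antisymmetric torsion and the same curvature.
\end{thm}
\begin{proof}
If $T\equiv0$, we are in case (a). Then \eqref{DT} says that $x\wedge F=0$ for all $x$, so $F=0$. Otherwise, Propositions \ref{sym}, \ref{five} and \ref{four} show that $A=F=0$ on the non-empty open set $\{T\neq0\}$. There \eqref{DT} becomes $D_xT=\frac13T_x\cdot T$, that is, $D^{1/3}T=0$. Along a path starting in this set, $T$ agrees with the parallel transport of its initial value up to and including a possible first zero. Parallel transport is invertible, so there is no such zero. Hence $\{T\neq0\}=M^n$. For the last claim, write $\theta=dh$ and pass to $e^{2h}g$.
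\end{proof}

\noindent
For indefinite metrics, this reduces the flat case to the parallelisms studied in \cite{W} and \cite{CP}. We do not attempt to list the indefinite Weyl-flat geometries.

\section{The Riemannian case}\label{riem}\noindent
Let now $g$ be positive definite, let $T\not\equiv0$, and assume (a) or (b). For a fixed vector-valued form $T$, the quantity $\|T\|^2$ is homogeneous of degree $-1$ in $g$. From $D^{1/3}T=0$ and $D^{1/3}g=-2\theta\otimes g$ we conclude that $T$ has no zeros and that
\begin{equation}\label{exact}
\theta\ =\ d\log\|T\| .
\end{equation}
After the global conformal change $\hat g=\|T\|^2g$ we may thus assume $\theta=0$, and we do so until Theorem \ref{main}. Then $D=\nabla$, and $D^{1/3}=\nabla^{1/3}$ is a metric connection. Insert $(\nabla_xT)_y=\frac13([T_x,T_y]-T_{T(x,y)})$ into \eqref{Rt}. The curvature of $\nabla^{1/3}$ turns out to be
\begin{equation}\label{R13}
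\kr^{1/3}(x,y)=\kr(x,y)-\tfrac19\,Q(x,y),\qquad Q(x,y):=[T_x,T_y]+T_{T(x,y)} .
\end{equation}
The operator $Q$ is familiar from the theory of Malcev algebras \cite{Y}. Since $T$ is $\nabla^{1/3}$-parallel, it has the same algebraic type at all points, and
\begin{equation}\label{ann}
\kr^{1/3}(x,y)\cdot T\ =\ 0 .
\end{equation}
The following identity removes the cubic term from this equation.

\begin{lem}\label{cubic}
For every $3$-form $T$, every vector $x$ and every orthonormal basis $e_1,\ldots,e_n$,
\[
\sum_i e_i\wedge\big(Q(x,e_i)\cdot T\big)=0 .
\]
\end{lem}
\begin{proof}
Write $T_i=T_{e_i}$ and recall that $\sigma=\frac12\sum_jT_j\wedge T_j$ and $T_x\cdot T=-x\hk\sigma$. The operator $\partial\alpha:=\sum_ie_i\wedge(T_i\cdot\alpha)$ is an antiderivation of the exterior algebra with $\partial v=-2T_v$ on vectors. Hence
\[
\partial\alpha=-2\sum_iT_i\wedge(e_i\hk\alpha),\qquad \partial(x\hk\alpha)+x\hk\partial\alpha=2\,T_x\cdot\alpha ,
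\]
since it suffices to check both formulas on vectors. Moreover $\partial\sigma=-2\sum_{i,j}T_i\wedge T(e_j,e_i)\wedge T_j=0$, the summand being skew-symmetric in $i,j$. A skew-symmetric endomorphism $B$ acts on forms by $B\cdot\alpha=-\sum_ie_i\wedge(Be_i\hk\alpha)$. The three terms of $Q(x,e_i)$ therefore contribute
\begin{align*}
\sum_ie_i\wedge\big(T_x\cdot(T_i\cdot T)\big)&=-\sum_ie_i\wedge\big(T_xe_i\hk\sigma+e_i\hk(T_x\cdot\sigma)\big)=-3\,T_x\cdot\sigma,\\
-\sum_ie_i\wedge\big(T_i\cdot(T_x\cdot T)\big)&=\partial(x\hk\sigma)=2\,T_x\cdot\sigma,\\
\sum_ie_i\wedge\big(T_{T(x,e_i)}\cdot T\big)&=-\sum_ie_i\wedge(T_xe_i\hk\sigma)=T_x\cdot\sigma .
\end{align*}
Their sum is zero.
\end{proof}

\begin{prop}\label{types}
Let $n\geq5$ and suppose that $\nabla$ is not flat. Then $T$ has one of the following algebraic types:
\begin{enumerate}
\item[(I)] $T=a\,\vol_E+b\,\vol_{E^\perp}$, where $\dim E=3$, $a\neq0$, and $b=0$ unless $n=6$;
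\item[(II)] $T=\eta\wedge\omega$, where $\eta$ is a unit vector and $\omega\in\Lambda^2(\eta^\perp)$ has rank at least four.
\end{enumerate}
\end{prop}
\begin{proof}
If $\eta\wedge T=0$ for some unit vector $\eta$, then $T=\eta\wedge\omega$ is of type (I) or (II), according to the rank of $\omega$. For $n=5$ such a vector exists, because the $2$-form $*T$ has a kernel.

Let $n\geq6$. At a point where $P\neq0$, choose an orthonormal basis with $Pe_i=\lambda_ie_i$, and expand $T=\sum_It_Ie_I$ over the three-element sets $I$ of indices. We have
\[
\kr(e_l,e_i)\cdot T\ =\ (\lambda_l+\lambda_i)\,(e_i\wedge T_l-e_l\wedge T_i).
\]
By \eqref{R13}, \eqref{ann} and Lemma \ref{cubic}, it follows that $e_l\wedge\sum_i(\lambda_l+\lambda_i)\,e_i\wedge T_i=0$. In other words,
\begin{equation}\label{eig}
3\lambda_l+\sum_{i\in I}\lambda_i\ =\ 0\qquad\text{whenever } t_I\neq0 \text{ and } l\notin I .
\end{equation}
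Fix $I$ with $t_I\neq0$. All $\lambda_l$ with $l\notin I$ have the same value $\mu$. There is an index $i\in I$ with $\lambda_i\neq\mu$, for otherwise \eqref{eig} would give $P=0$. If $i$ belongs to every $I'$ with $t_{I'}\neq0$, then $e_i\wedge T=0$ and we are done. If not, choose such a set $I'$ with $i\notin I'$. By \eqref{eig}, $\lambda_l=\lambda_i\neq\mu$ for all $l\notin I'$, so the complement of $I'$ lies in $I$. This forces $n=6$, and $I'$ is the complement of $I$. Now $P$ has two eigenspaces of dimension three, and \eqref{eig} allows no non-zero coefficients other than $t_I$ and $t_{I'}$. This is type (I).
\end{proof}

\noindent
We denote by $N^k(c)$ the simply connected $k$-dimensional space form of curvature $c$. If $P$ is symmetric, the sectional curvature of $\nabla$ on an orthonormal pair is
\begin{equation}\label{sec}
K^\nabla(x,y):=\la\kr(x,y)y,x\ra=-\la Px,x\ra-\la Py,y\ra .
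\end{equation}
For any metric connection with antisymmetric torsion one has
\begin{equation}\label{sec2}
K^\nabla(x,y)\ =\ K^g(x,y)-\tfrac14\|T(x,y)\|^2 .
\end{equation}

\begin{prop}\label{prod}
If $n\geq5$ and $T$ is of type {\rm(I)}, then $(M^n,g,T)$ is locally
\begin{equation}\label{products}
N^3\big(\kappa+\tfrac{a^2}4\big)\times N^{n-3}\big(-\kappa+\tfrac{b^2}4\big),\qquad T=a\,\vol_1+b\,\vol_2 ,
\end{equation}
for a constant $\kappa$. Conversely, all these spaces are Weyl-flat, and they are flat exactly for $\kappa=0$.
\end{prop}
\begin{proof}
The stabilizer of $T$ in $\so(n)$ is $\so(E)\oplus\so(E^\perp)$. On a simply connected open set, $E$ and $E^\perp$ thus extend to $\nabla^{1/3}$-parallel distributions, and $a,b$ are constant. Every $T_x$ preserves these distributions, so they are $\nabla^g$-parallel. Hence $g$ and $\nabla$ are local products, and
\[
0=\kr(x,y)=x\wedge Py+Px\wedge y\qquad\text{for } x\in E,\ y\in E^\perp .
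\]
Take the exterior product with $y$, respectively with $x$. Both factors have dimension at least two, so $Py\in\R y$ and $Px\in\R x$. The equation then shows that $P=-\kappa/2$ on $E$ and $P=\kappa/2$ on $E^\perp$ for some function $\kappa$. By \eqref{sec}, $\kappa$ and $-\kappa$ are the sectional curvatures of the connections on the two factors. Therefore $\kappa$ is constant, and \eqref{sec2} gives \eqref{products}. Conversely, on \eqref{products} the form $T$ is $\nabla^g$-parallel. The curvature $\kr(x,y)=\kr^g(x,y)+\frac14[T_x,T_y]$ equals $-\kappa\,x\wedge y$ on the first factor and $\kappa\,x\wedge y$ on the second, and it vanishes on mixed pairs. This is \eqref{wf}.
\end{proof}

\begin{prop}\label{sas}
If $T$ is of type {\rm(II)}, then $n$ is odd and, for a constant $a>0$,
\[
\omega^2=-a^2\,\Id\ \text{ on }\eta^\perp,\qquad P=\frac{a^2}{18}\,\big(6\,\eta\otimes\eta-\Id\big).
\]
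The numbers $n$ and $a$ determine $(M^n,g,\nabla)$ locally, and globally if $M^n$ is complete and simply connected.
\end{prop}
\begin{proof}
As $\omega$ has rank at least four, $\R\eta=\{v: v\wedge T=0\}$. By \eqref{ann}, all values of $\kr^{1/3}$ therefore annihilate $\eta$ and commute with $\omega$. For $x,y\in\eta^\perp$ we have $T_\eta=\omega$ and $T_x=-\eta\wedge\omega x$, whence
\[
Q(\eta,x)=-2\,\eta\wedge\omega^2x,\qquad Q(x,y)=\omega x\wedge\omega y+\omega(x,y)\,\omega .
\]
The equation $\kr^{1/3}(x,y)\eta=0$ reads $\la Px,\eta\ra y=\la Py,\eta\ra x$. So $P$ preserves $\eta^\perp$, and $P\eta=\lambda\eta$. Next, $\kr^{1/3}(\eta,x)\eta=0$ yields
\begin{equation}\label{Px}
Px\ =\ -\lambda x-\tfrac29\,\omega^2x .
\end{equation}
Let $x,y\in\eta^\perp$ be unit vectors with $\omega^2x=-a^2x$ and $\omega^2y=-b^2y$, where $a>0$, $b\geq0$, and $y$ is orthogonal to $x$ and $\omega x$. Then
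\[
\kr^{1/3}(x,y)=s\,x\wedge y-\tfrac19\,\omega x\wedge\omega y,\qquad s=-2\lambda+\tfrac29(a^2+b^2),
\]
and
\[
0=[\omega,\kr^{1/3}(x,y)]=\big(s+\tfrac{b^2}9\big)\,\omega x\wedge y+\big(s+\tfrac{a^2}9\big)\,x\wedge\omega y .
\]
If $b>0$, we conclude that $b=a$ and $\lambda=5a^2/18$. If $b=0$, we conclude that $\lambda=a^2/9$. The first case occurs because of the rank of $\omega$, so the second one is impossible. Thus $\omega^2=-a^2\,\Id$ on $\eta^\perp$, and \eqref{Px} gives the formula for $P$.

Since $T$ is $\nabla^{1/3}$-parallel, $a$ is constant and $\eta\otimes\eta$ is $\nabla^{1/3}$-parallel. By \eqref{R13}, the connection $\nabla^{1/3}$ has parallel torsion and parallel curvature. Given two such spaces with the same $n$ and $a$, there is a linear isometry between tangent spaces that matches $\eta$ and $\omega$, and hence $T$ and $\kr^{1/3}$. By \cite[Theorems VI.7.4 and VI.7.8]{KN} it extends to a local affine isomorphism, and to a global one if both spaces are complete and simply connected. Here we use that $\nabla^{1/3}$ and $\nabla^g$ have the same geodesics. The extension preserves the parallel tensors $g$ and $T$.
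\end{proof}

\noindent
In Section \ref{berger} we realize this geometry, for $a=6$ and every odd $n\geq5$, on a Berger sphere $S^n_B$. The other values of $a$ are obtained by scaling. We arrive at the main result.

\begin{thm}\label{main}
Let $(M^n,g)$ be a connected Riemannian manifold and $\nabla$ a metric connection with twistor-free torsion $(T,\theta)$, $T\not\equiv0$. Assume that $n\geq5$ and $\nabla$ is Weyl-flat, or that $n=4$ and $\nabla$ is flat. Then $T$ has no zeros and $\theta=d\log\|T\|$. After the conformal change $\hat g=\|T\|^2g$ the torsion is antisymmetric, and $(M^n,\hat g,\hat\nabla)$ is locally isomorphic, up to a constant scale, to one of the following:
\begin{enumerate}
\item a Cartan-Schouten space, that is, a product of a Euclidean space, compact simple Lie groups and round $7$-spheres with a flat connection;
\item a product \eqref{products} with $n\geq5$, $a\neq0$, $\kappa\neq0$, and $b=0$ unless $n=6$;
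\item the Berger sphere $S^n_B$, where $n\geq5$ is odd.
\end{enumerate}
All these spaces are Weyl-flat, and only those in {\rm(1)} are flat. If $\hat g$ is complete, for instance if $M^n$ is compact, then the universal covering is globally isomorphic to the model.
\end{thm}
\begin{proof}
The first claims are \eqref{exact}. If $\nabla$ is not flat, we apply Propositions \ref{types}, \ref{prod}, \ref{sas} and \ref{exist}; the global statement in case (2) follows from de Rham's theorem.

Let $\nabla$ be flat. A local $\hat\nabla$-parallel orthonormal frame consists of Killing fields, and $\hat g$ is locally symmetric by \cite[Theorem 3.6]{DN}, see also \cite[Theorem 2.1]{AF}. Identify a small connected open set with an open set of a simply connected symmetric space. Local Killing fields of a simply connected analytic Riemannian manifold extend globally \cite{N}, and the extended frame is orthonormal by analyticity. The connection that makes it parallel is flat and metric, and its torsion is antisymmetric because the frame is Killing. So we have embedded the open set into a Cartan-Schouten space. If $\hat g$ is complete, the universal covering is itself such a space. The list of its factors is the classical theorem \cite{CS}, \cite[Proposition 2.2 and Theorem 2.2]{AF}.
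\end{proof}

\noindent
If $\theta=0$ from the outset, then $\|T\|$ is constant and no conformal change is needed.

\begin{cor}
Let $(M^n,g)$, $n\geq5$, be a complete, simply connected, irreducible Riemannian manifold with a Weyl-flat metric connection whose torsion $T\not\equiv0$ is antisymmetric. Then either the connection is flat and $M^n$ is a compact simple Lie group or a round $S^7$, or $M^n$ is homothetic to $S^n_B$.
\end{cor}

\noindent
There remains the case $T\equiv0$, in which $D$ is a Weyl connection. It is well known that $\kr$ then differs from the Weyl tensor of $g$ by a tensor of the form \eqref{wf}. So for $n\geq4$, $\nabla$ is Weyl-flat if and only if $g$ is locally conformally flat, and $\theta$ is arbitrary. For flat connections on compact manifolds, the two cases combine as follows.

\begin{cor}
Let $\nabla$ be a flat metric connection with twistor-free torsion on a compact connected Riemannian manifold of dimension $n\geq4$. Then either the universal covering becomes a Cartan-Schouten space after a conformal change on $M^n$, or $T\equiv0$ and the universal covering of $(M^n,[g],D)$ is $\R^n\setminus\{0\}$ with its standard conformal structure and connection.
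\end{cor}
\begin{proof}
For $T\not\equiv0$ this is Theorem \ref{main}. For $T\equiv0$ the connection $D$ is torsion-free and, by Theorem \ref{closed}, flat. It thus defines a similarity structure. By Fried's theorem \cite{Fr}, a closed similarity manifold is Euclidean, or its developing map is a covering of the complement of a point. In the first case $[g]$ contains a flat $D$-parallel metric. In the second case the developing map is a diffeomorphism, since $n\geq3$.
\end{proof}

\section{A Weyl-flat connection on $S^{2m+1}$}\label{berger}\noindent
Let $g_0$ be the metric of the unit sphere $S^{n}\subset\mathbb{C}^{m+1}$, $n=2m+1\geq5$, and let $\eta_0$ be its standard contact form. We define $S^n_B$ by
\[
g\ =\ \tfrac14\big(g_0-\tfrac34\,\eta_0\otimes\eta_0\big),\qquad \eta=\tfrac14\,\eta_0,\qquad T\ =\ 3\,\eta\wedge d\eta,\qquad \theta=0 .
\]
The metric is that of the Sasakian space form of $\varphi$-sectional curvature $13$, see \cite[Chapter 7]{B}. In our conventions $d\eta(x,y)=2\la x,\varphi y\ra$, so $T$ is of type (II) with $a=6$.

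\begin{prop}\label{exist}
The connection $\nabla=\nabla^g+\frac12T$ on $S^n_B$ is Weyl-flat, with $P=12\,\eta\otimes\eta-2\,\Id$.
\end{prop}
\begin{proof}
On a Sasakian manifold, the metric connection with torsion $\eta\wedge d\eta$ has parallel torsion \cite[Section 8]{FI}. Thus $\nabla^{1/3}T=0$, that is, $(\nabla_xT)(y,z)=-\frac13J(x,y,z)$. The first Bianchi identity gives $\cyc\kr(x,y)z=0$. Hence $\kr$ is an algebraic curvature tensor and is determined by its sectional curvature. For orthonormal $x,y$ put $\rho=\eta(x)^2+\eta(y)^2$. Then
\[
K^g(x,y)=4-3\rho+9\la\varphi x,y\ra^2,\qquad \tfrac14\|T(x,y)\|^2=9\rho+9\la\varphi x,y\ra^2 .
\]
By \eqref{sec2}, $K^\nabla(x,y)=4-12\rho$. This agrees with \eqref{sec} for the stated $P$.
\end{proof}

\section{Low dimensions and twistorial torsion}\label{sharp}

\subsection{Flat connections in dimension three}
Theorem \ref{closed}\,(a) fails for $n=3$. The following examples are the Berger spheres of \cite{GT}, written in our notation. Choose $c,s>0$ with $c^2+s^2=1$, and declare a left-invariant frame on $S^3$ with
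\[
[e_2,e_3]=e_1,\qquad [e_3,e_1]=e_2,\qquad [e_1,e_2]=c^2e_3
\]
to be orthonormal and oriented. The linear map given by $Le_1=c^2e_1+cs\,e_2$, $Le_2=c^2e_2-cs\,e_1$, $Le_3=e_3$ satisfies $L[X,Y]=LX\times LY$. Hence $\nabla_XY:=LX\times Y$, for left-invariant $X,Y$, defines a flat metric connection. Its torsion takes the values $c^2e_3$, $Le_1$, $Le_2$ on the pairs $(e_1,e_2)$, $(e_2,e_3)$, $(e_3,e_1)$. It is thus twistor-free, with $T=c^2\,\vol$ and $\theta=cs\,e_3$. But $d\theta(e_1,e_2)=-c^3s\neq0$.

\subsection{Weyl-flat connections in dimension four}
Here the condition is much less restrictive.

\begin{prop}
On an oriented Riemannian $4$-manifold, the connection \eqref{conn} is Weyl-flat if and only if $g$ is locally conformally flat and $D_xT=x\wedge\Phi$ for some $2$-form $\Phi$. For $\theta=0$, the second condition means that $*T$ is a Killing field.
\end{prop}
\begin{proof}
At each point $T=a\,\vol_E$ for some three-dimensional subspace $E$. Hence $\sigma=0$, and the condition on $DT$ is necessary by Proposition \ref{derT}. Assume that it holds, and let $x_E$ be the projection of $x$ to $E$. Then the tensors
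\[
(D_xT)_y-(D_yT)_x=-x\wedge\Phi y-\Phi x\wedge y,\qquad [T_x,T_y]=T_{T(x,y)}=a^2\,x_E\wedge y_E
\]
are of the form \eqref{wf}; for the second one take $P=a^2/2$ on $E$ and $P=-a^2/2$ on $E^\perp$. For $t=1/2$, formula \eqref{Rt} is the curvature of a Weyl connection. It follows that the trace-free part of $\kr$ is the Weyl tensor of $g$, which proves the equivalence. If $\theta=0$, then $DT=\nabla^gT$, and $\nabla^g_xT=x\wedge\Phi$ is the Hodge dual of the Killing equation.
\end{proof}

\noindent
For example, $*T=x_1dx_2-x_2dx_1$ defines a Weyl-flat connection on $\R^4$ whose torsion vanishes exactly on a plane. So the bound $n\geq5$ for Weyl-flat connections in Theorems \ref{closed} and \ref{main} is sharp.

\subsection{Flat connections with twistorial torsion}
Let $n\geq4$, and let $f(x_1)$ be a periodic function that vanishes on an interval, but not identically. On the torus $\R^n/\mathbb{Z}^n$, declare the coframe
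\[
e_1=dx_1,\qquad e_2=e^{f}dx_2,\qquad e_3=e^{-f}dx_3,\qquad e_i=dx_i\quad(i\geq4)
\]
to be orthonormal and parallel. This flat metric connection has torsion
\[
f'\,\big((e_1\wedge e_2)\otimes e_2-(e_1\wedge e_3)\otimes e_3\big).
\]
Its trace and its antisymmetric part vanish, so it is purely twistorial. The Riemannian sectional curvatures of the coordinate planes satisfy $K_{12}+K_{34}-K_{13}-K_{24}=-2f''$, and this combination is zero wherever the Weyl tensor of $g$ is. Hence the Weyl tensor vanishes on a non-empty proper subset of the torus. For a metric that is locally conformal to a symmetric one, this zero set would be open and closed. So the conclusion of Theorem \ref{main} fails for flat connections in each of Cartan's torsion classes that contains the twistorial type.

\end{document}
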